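# Baxter operators over $p$-adic fields. Commutativity, bispectrality and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Baxter $Q$-operators for an $n$-particle Calogero–Ruijsenaars system over a $p$-adic field $F$, and we solve their spectral problem. The operators commute. Their wave functions are labelled by the tempered representations of $GL_n(F)$ and deform the Harish-Chandra characters, and their eigenvalues are products of Godement–Jacquet gamma factors. We prove orthogonality and completeness of the wave functions with an explicit Plancherel measure. The same functions diagonalize dual Baxter operators, in which Rankin–Selberg gamma factors replace the double sine function. The proofs use a local trace formula for pairs formed by a matrix and a vector, and the Cauchy determinant.

**Contents**

1. Introduction
2. Wave functions and reflection of the coupling
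3. Orthogonality and completeness of wave functions
4. Commutativity of Baxter operators
5. Diagonalization of dual Baxter operators

Appendix A. Gamma factors and tempered representations

Appendix B. Bounds for integrals

## 1 Introduction

### 1.1 Calogero–Ruijsenaars system over a $p$-adic field

Belousov, Derkachov, Kharchev and Khoroshkin solved the hyperbolic Ruijsenaars system by means of Baxter operators. They proved that these operators commute [1]. They then obtained the bispectral duality of the wave functions, their orthogonality and completeness, and their symmetry under reflection of the coupling [2, 3]. In the nonrelativistic limit the double sine function becomes Euler's gamma function. The same scheme then applies to the dual pair formed by the Calogero–Sutherland and rational Ruijsenaars systems [4, 5].

A gamma function exists over every local field. In this paper we prove all the properties just listed over a $p$-adic field, for any number of particles. There are no differential Hamiltonians in this setting, so the system is defined by its Baxter operators.

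Let $F$ be a finite extension of $\mathbb Q_p$, with ring of integers $\mathcal O$ and residue field of $q$ elements. Fix an additive character $\psi$ of conductor $\mathcal O$, and give $\mathcal O^N\subset F^N$ volume one. We write $S(Y)$ for the locally constant compactly supported functions on $Y$. For a quasi-character $\alpha$ of $F^\times$ define $\operatorname{Re}\alpha$ by $|\alpha(x)|=|x|^{\operatorname{Re}\alpha}$, and put $\alpha^*=|\cdot|\,\alpha^{-1}$. The coupling constant is a quasi-character $\theta$ with
$$0<g<1,\qquad g=\operatorname{Re}\theta, \tag{1.1}$$
and $\theta^*$ is the reflected coupling.

The configuration space $\mathcal P$ consists of the monic polynomials of degree $n$ over $F$ with distinct nonzero roots. The particles are the roots, and they may lie in extensions of $F$. For $f=\prod(t-x_i)$ and $h=\prod(t-y_j)$ put
$$\underline f=\prod_i x_i,\qquad D(f)=\prod_{i<j}(x_i-x_j)^2,\qquad R(f,h)=\prod_{i,j}(x_i+y_j),\qquad d^\times f=\frac{df}{|\underline f|^{n}}, \tag{1.2}$$
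where $df$ is the additive measure on the coefficients. The algebra $E_f=F[t]/(f)$ is a product of fields $E_1\times\dots\times E_l$. The **measure function** is
$$\mu(f)=\theta(D(f))\,|D(f)|^{-1/2}\prod_{i=1}^l\Gamma_{E_i}(\theta), \tag{1.3}$$
where $\Gamma_E$ is Tate's gamma function, see Appendix A. It is locally constant and nowhere zero. This is the weight of the Selberg integral of Fu and Zhu [9]. We work in the space $\mathcal H=L^2(\mathcal P,|\mu|\,d^\times f)$.

There are two **unitarity regimes**:
$$\text{I.}\quad \theta=|\cdot|^g,\ \ 0<g<1;\qquad\qquad \text{II.}\quad \theta\ \text{arbitrary with}\ g=\tfrac12. \tag{1.4}$$
In the first $\mu>0$, and in the second $|\mu|=1$. They correspond to the conditions $\bar g=g$ and $\bar g=g^*$ of [3]. The interval in regime I cannot be enlarged: for real $g\notin[0,1]$ and $n\ge2$ the function $\mu$ changes sign.

### 1.2 Baxter $Q$-operators

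The spectral parameter is a quasi-character $\rho$ with $\operatorname{Re}\rho=g/2$. Define
$$(Q(\rho)\varphi)(h)=\int_{\mathcal P}Q(h,f;\rho)\,\varphi(f)\,\mu(f)\,d^\times f, \tag{1.5}$$
$$Q(h,f;\rho)=\rho(\underline f)\,(\theta/\rho)(\underline h)\,|\underline f\,\underline h|^{\frac{n-1}2}\,\theta^{-1}(R(f,h)). \tag{1.6}$$

**Theorem 1.** *Assume (1.1). For $\varphi\in\mathcal H$ the integral (1.5) converges absolutely for almost all $h$. The operators $Q(\rho)$ are bounded on $\mathcal H$ and commute:*
$$Q(\rho)\,Q(\rho')=Q(\rho')\,Q(\rho). \tag{1.7}$$

The proof is given in Section 4. On the level of kernels, (1.7) is an integral identity. For a unitary character $\lambda$ and almost all $f_1,f_2\in\mathcal P$,
$$Z(\lambda)=\lambda(\underline f_1\underline f_2)\,Z(\lambda^{-1}),\qquad Z(\lambda)=\int_{\mathcal P}\frac{(\theta\lambda)(\underline h)\,|\underline h|^{-1}\,\mu(h)}{\theta\big(R(f_1,h)R(f_2,h)\big)}\,dh. \tag{1.8}$$
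This is the counterpart of the main identity of [1], whose elliptic version was proved in [7].

**Remark.** Take $F=\mathbb R$, $\theta=|\cdot|^g$ and polynomials with positive roots. Up to a constant and conjugation by a power of $\underline f$, formula (1.5) then gives Hallnäs' Baxter operator [4] for the hyperbolic Calogero–Sutherland system.

### 1.3 Wave functions

Let $G=GL_n(F)$ and $\mathfrak g=\mathrm{Mat}_n(F)$. Let $V=F^n$ be the space of rows, with basis $e_1,\dots,e_n$, and put $e=e_n$. We use the Haar measure $d^\times X=|\det X|^{-n}dX$ and write $\alpha(X)$ for $\alpha(\det X)$. Let $U$ be the upper unitriangular group, with the additive measure on its entries. Let $P$ be the stabilizer of $e$, with the right Haar measure $dp=|\det p|^{1-n}\prod dp_{ij}$.

Denote by $\Pi$ the set of irreducible tempered representations of $G$, and by $d\pi$ the Plancherel measure of $G$. We realize $\pi\in\Pi$ in its Whittaker model, with the invariant scalar product
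$$\langle W,W'\rangle=\int_{U\backslash P}W(p)\,\overline{W'(p)}\,dp.$$
For $W\in\pi$, $W'\in\pi'$ and $\eta\in S(V)$, the Rankin–Selberg integral
$$B^\alpha(W,W',\eta)=\int_{U\backslash G}W(b)\,\overline{W'(b)}\,\eta(eb)\,\alpha(b)\,d^\times b \tag{1.9}$$
converges absolutely when $\operatorname{Re}\alpha>0$. For $u\in S(G)$ put
$$I^\theta_\pi(u\otimes\eta)=\sum_W B^\theta(\pi(u)W,W,\eta). \tag{1.10}$$
Here $W$ runs over an orthonormal basis of $\pi^K$, and $K$ is any compact open subgroup that fixes $u$ on both sides.

Let $\Gamma(\pi\otimes\alpha)$ and $\Gamma(\pi,\pi';\alpha)$ be the Godement–Jacquet and Rankin–Selberg gamma factors, normalized as in Appendix A. The **dual measure function** is
$$\hat\mu(\pi)=\Gamma(\pi,\pi;\theta)^{-1}. \tag{1.11}$$
It is positive in regime I and has modulus one in regime II.

Finally, let $f_X$ be the characteristic polynomial of $X$, and let $G'=\{X: f_X\in\mathcal P\}$. Let $\kappa(X,v)$ be the determinant of the matrix with rows $v,vX,\dots,vX^{n-1}$.

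**Theorem 2.** *Let $\pi\in\Pi$ and $\operatorname{Re}\theta>0$. There is a unique locally constant function $\Psi^\theta_\pi$ on $\mathcal P$ such that for all $\Phi\in S(G'\times V)$*
$$I^\theta_\pi(\Phi)=\int\Phi(X,v)\,\Psi^\theta_\pi(f_X)\,\frac{\theta(\kappa(X,v))}{|\kappa(X,v)|}\,d^\times X\,dv. \tag{1.12}$$
*For $\theta=|\cdot|$ it is the Harish-Chandra character of $\pi$. Under the condition (1.1) it has the reflection symmetry*
$$\Psi^{\theta^*}_\pi(f)=\mu(f)\,\hat\mu(\pi)\,\Psi^\theta_\pi(f). \tag{1.13}$$

This theorem is proved in Section 2. We call $\Psi^\theta_\pi$ the **wave function**. For $\varphi\in S(\mathcal P)$ define the spectral transform
$$(T\varphi)(\pi)=\int_{\mathcal P}\Psi_\pi^\theta(f)\,\varphi(f)\,\mu(f)\,d^\times f. \tag{1.14}$$
Our main result is the following theorem, proved in Sections 3 and 4.

**Theorem 3.** *In both regimes (1.4) the transform $T$ extends to a unitary isomorphism*
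$$T:\ L^2(\mathcal P,|\mu|\,d^\times f)\longrightarrow L^2(\Pi,|\hat\mu|\,d\pi).$$
*It diagonalizes all the Baxter operators: for $\varphi\in\mathcal H$,*
$$TQ(\rho)\varphi=\Lambda_\rho\,T\varphi,\qquad \Lambda_\rho(\pi)=\Gamma(\pi^\vee\otimes\rho)\,\Gamma(\pi\otimes\theta/\rho). \tag{1.15}$$

This is a $p$-adic analogue of Opdam's Plancherel theorem [6] in type $A$. Unlike the real case, the spectrum is not exhausted by $n$-tuples of characters. Every tempered representation occurs. The square-integrable ones, including all supercuspidal representations, describe bound states of the $n$ particles.

Gerasimov, Lebedev and Oblezin [8] found that the eigenvalues of Baxter operators for the Toda chain are local $L$-factors of spherical representations. Formula (1.15) is a relation of this kind for a system with a coupling constant and for arbitrary ramification.

### 1.4 Dual Baxter operators

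Fix $\rho$ with $\operatorname{Re}\rho=g/2$, and let $\omega_\pi$ be the central character of $\pi$. For $x\in F^\times$ define
$$(\hat Q(x)\zeta)(\pi)=\int_\Pi\hat Q(\pi,\pi';x)\,\zeta(\pi')\,\hat\mu(\pi')\,d\pi', \tag{1.16}$$
$$\hat Q(\pi,\pi';x)=\frac{\omega_\pi(x)}{\omega_{\pi'}(x)}\;\Gamma(\pi,\pi';\rho)\,\Gamma(\pi',\pi;\theta/\rho). \tag{1.17}$$
For principal series $\pi=\chi_1\times\dots\times\chi_n$ and $\pi'=\chi'_1\times\dots\times\chi'_n$, the product of gamma factors in (1.17) equals, up to sign,
$$\prod_{i,j}\Gamma_F(\rho\,\chi_i/\chi_j')\;\Gamma_F(\theta\rho^{-1}\chi'_j/\chi_i).$$
So (1.16) is the operator of [1] with the inverse double sine function replaced by $\Gamma_F$, extended from the principal series to all of $\Pi$. Put $\mathcal P_x=\{f\in\mathcal P:f(-x)\ne0\}$ and
$$m_x(f)=\rho(\underline f)\,(\theta/\rho)(x^n)\;\theta^{-1}\Big(\prod_i(x+x_i)\Big). \tag{1.18}$$

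**Theorem 4.** *Assume (1.1) and let $\varphi\in S(\mathcal P_x)$. For $\zeta=T\varphi$ the integral (1.16) converges absolutely for every $\pi\in\Pi$, and*
$$\hat Q(x)\,T\varphi=T(m_x\varphi). \tag{1.19}$$
*In the regimes (1.4) the closure of $\hat Q(x)$ on the domain $T(S(\mathcal P_x))$ is the normal operator $Tm_xT^{-1}$. These operators commute strongly for all $x$.*

The proof is given in Section 5. Theorems 3 and 4 together express the bispectrality of the wave function.

### 1.5 Further remarks

To our knowledge Theorems 1–4 are new for $n\ge2$. The results from representation theory that we use are classical and are stated in Appendix A. Several ideas come from earlier work.

1. The description of wave functions as traces of intertwining operators is due to Etingof and Kirillov [10]. A construction of the hyperbolic wave functions from Whittaker functions is given in [11].
2. The distributions (1.10) are of the kind that occurs in the Jacquet–Zagier trace formula [12].
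3. Proposition 1 and Lemmas 2–4 are instances of the known unfolding of Rankin–Selberg periods and of the Whittaker–Plancherel formula, see [13, 14, 15]. We include proofs, since we need a non-unitary twist and exact constants. The passage from such a formula to a local trace formula follows the pattern of [16].

The eigenvalue equation (1.15) is proved in its $L^2$ form, not pointwise. We do not obtain a recursive integral representation of the wave functions, and we do not claim that the operators $Q(\rho)$ alone have simple joint spectrum.

## 2 Wave functions and reflection of the coupling

### 2.1 Orbital integrals

The group $G$ acts on functions on $\mathfrak g\times V$ by $(a\Phi)(X,v)=\Phi(a^{-1}Xa,va)$. For $f\in\mathcal P$ identify $V$ with $E_f$ by $e_{k+1}\leftrightarrow t^k$, and let $C_f$ be the matrix of multiplication by $t$. The map
$$(a,f)\mapsto (X,v)=(a^{-1}C_fa,\ e_1a)$$
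is a bijection of $G\times\mathcal P$ onto the open set $\Omega=\{X\in G',\ \kappa(X,v)\neq0\}$. The complement of $\Omega$ has measure zero. In these coordinates
$$\kappa(X,v)=\det a,\qquad dX\,dv=|\det a|\,d^\times a\,df. \tag{2.1}$$
By equivariance it suffices to check the second formula at $a=1$. There the differential is
$$(\delta a,\delta f)\mapsto(C_f\delta a-\delta a\,C_f+\delta C_f,\ e_1\delta a).$$
It is triangular with respect to the rows of $\delta a$ followed by $\delta f$, with diagonal entries $\pm1$.

Define the orbital integral
$$O^\theta_\Phi(f)=\int_G\Phi(a^{-1}C_fa,\,e_1a)\,\theta(a)\,d^\times a. \tag{2.2}$$
It converges for $\Phi\in S(\mathfrak g\times V)$ and $\operatorname{Re}\theta>0$. Indeed, the integrand has compact support modulo the centralizer $E_f^\times$, and the integral over $E_f^\times$ is a Tate integral. Every function in $S(\mathcal P)$ has the form $O^\theta_\Phi$ with $\Phi\in S(\Omega)$. By (2.1), for a function $c$ on $\mathcal P$,
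$$\int\Phi(X,v)\,c(f_X)\,\frac{\theta(\kappa)}{|\kappa|}\,dX\,dv=\int_{\mathcal P}O^\theta_\Phi(f)\,c(f)\,df, \tag{2.3}$$
whenever the left hand side converges absolutely.

### 2.2 Existence of the wave function

Formula (1.9) gives $B^\theta(\pi(a)W,\pi(a)W',a\eta)=\theta(a)^{-1}B^\theta(W,W',\eta)$. Hence there is an operator $\beta(\eta)$ on $\pi$ with
$$\langle\beta(\eta)W,W'\rangle=B^\theta(W,W',\eta),\qquad I^\theta_\pi(u\otimes\eta)=\operatorname{tr}\beta(\eta)\pi(u),$$
and $I_\pi^\theta(a\Phi)=\theta(a)^{-1}I_\pi^\theta(\Phi)$.

The operator $\beta(\eta)$ commutes with every small compact open subgroup $K$. By the submersion principle (Appendix A), the function
$$\Psi(X,\eta)=\operatorname{tr}\Big(\beta(\eta)\,\frac1{\operatorname{vol}K}\int_K\pi(kXk^{-1})\,d^\times k\Big)$$
is locally constant on $G'$. It satisfies $I^\theta_\pi(u\otimes\eta)=\int u(X)\Psi(X,\eta)\,d^\times X$ for $u\in S(G')$. Therefore it is linear in $\eta$, and
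$$\Psi(aXa^{-1},a\eta)=\theta(a)^{-1}\Psi(X,\eta).$$

Take $X=C_f$ and $a\in E_f^\times$. The functional $\Psi(C_f,\cdot)$ on $S(E_f)$ transforms as a Tate integral, so it is a multiple of that integral. Since $\kappa(C_f,v)$ is the norm of $v$, equivariance gives
$$\Psi(X,\eta)=\Psi^\theta_\pi(f_X)\int_V\eta(v)\,\frac{\theta(\kappa(X,v))}{|\kappa(X,v)|}\,dv$$
for some function $\Psi^\theta_\pi$ on $\mathcal P$. The last integral converges absolutely and locally uniformly in $X$. This holds because every matrix near a given $X_0\in G'$ is conjugate, by an element close to $1$, to an element of the centralizer of $X_0$. This proves (1.12).

Choose for $\eta$ the characteristic function of a small neighbourhood of $e_1$. Then the last integral is constant and nonzero for $X$ near $C_f$. So $\Psi^\theta_\pi$ is locally constant, and it is clearly unique.

For $\theta=|\cdot|$, the decomposition of measures (3.1) below gives $\beta(\eta)=\int\eta\,dv$. In this case $\Psi^\theta_\pi$ is the character of $\pi$.

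By (2.3), formula (1.12) can be written as
$$I^\theta_\pi(\Phi)=\int_{\mathcal P}O^\theta_\Phi(f)\,\Psi^\theta_\pi(f)\,d^\times f,\qquad\Phi\in S(G'\times V). \tag{2.4}$$

### 2.3 Reflection of the coupling

From now on we assume (1.1). Put
$$\hat\eta(w)=\int_V\eta(v)\,\psi(v\,{}^tw)\,dv,\qquad \iota(u\otimes\eta)(X,w)=u({}^tX)\,\hat\eta(w). \tag{2.5}$$

**Lemma 1.** *For $\Phi\in S(\mathfrak g\times V)$ and for $\Phi\in S(G\times V)$, respectively,*
$$O^\theta_{\iota\Phi}=\mu\,O^{\theta^*}_\Phi,\qquad\qquad I^\theta_\pi(\iota\Phi)=\hat\mu(\pi)^{-1}I^{\theta^*}_\pi(\Phi). \tag{2.6}$$

**Proof.** Let $\Phi=u\otimes\eta$. For $y\in E_f$ let $\ell(y)$ be the coefficient of $t^{n-1}$, and let $Ny$ be the norm. Let $\Sigma$ be the matrix of the symmetric form $\ell(yz)$. Then
$$C_f\Sigma=\Sigma\,{}^tC_f,\qquad\det\Sigma=\epsilon:=(-1)^{n(n-1)/2}.$$
Substitute $a=\Sigma\,{}^tb^{-1}$ in the integral $O^\theta_{\iota\Phi}(f)$. Writing $\eta_b(y)=\eta(yb)$, we get
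$$O^\theta_{\iota\Phi}(f)=\theta(\epsilon)\int_Gu(b^{-1}C_fb)\,(\mathcal F\eta_b)(1)\,\theta^*(b)\,d^\times b,$$
where $\mathcal F$ is the Fourier transform on $E_f$ with the kernel $\psi(\ell(yz))$.

Replace $b$ by $yb$ and integrate first over $y\in E_f^\times$. We have $(\mathcal F\eta_{yb})(1)=|Ny|^{-1}(\mathcal F\eta_b)(y^{-1})$. So the inner integral is
$$\int(\mathcal F\eta_b)(y)\,\theta(Ny)\,d^\times y=\Gamma_f\int\eta_b(y)\,\theta^*(Ny)\,d^\times y,$$
where $\Gamma_f$ is the gamma function of $E_f$ for the character $\psi\circ\ell$. Hence $O^\theta_{\iota\Phi}=\theta(\epsilon)\,\Gamma_f\,O^{\theta^*}_\Phi$. By Euler's formula $\ell(y)=\operatorname{tr}(y/f'(t))$, and $Nf'(t)=\epsilon D(f)$. Therefore
$$\Gamma_f=\theta(\epsilon D(f))\,|D(f)|^{-1/2}\prod_i\Gamma_{E_i}(\theta),$$
which proves the first formula.

For the second formula put $u^t(X)=u({}^tX)$. The anti-unitary involution $W\mapsto W^\sharp$ of Appendix A satisfies $(\pi(u^t)W)^\sharp=\pi(u)^*W^\sharp$. The functional equation (A.4) gives
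$$I^\theta_\pi(\iota\Phi)=\Gamma(\pi,\pi;\theta)\sum_WB^{\theta^*}(W^\sharp,\pi(u)^*W^\sharp,\eta)=\Gamma(\pi,\pi;\theta)\,I^{\theta^*}_\pi(\Phi).\qquad\square$$

Apply (2.4) to both sides of the second formula in (2.6), with $\Phi\in S(\Omega)$, and use the first formula. This gives (1.13) and completes the proof of Theorem 2. $\square$

## 3 Orthogonality and completeness of wave functions

We prove the unitarity of $T$ in three steps.

1. We establish an orthogonality relation for the group $P$, and use it to evaluate an integral of matrix coefficients over $G$.
2. We compute one pairing of functions on $G\times V$ in two ways: by orbital integrals and by the Plancherel formula.
3. We show, using Lemma 1, that in the regimes (1.4) the resulting identity is the Parseval formula for $T$.

### 3.1 Integrals of matrix coefficients

For $v\ne0$ choose measurably $k_v\in G$ with $ek_v=v$. Separating the last row of a matrix, we find
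$$\int_G H(b)\,d^\times b=\int_V\int_PH(pk_v)\,|\det pk_v|^{-1}\,dp\,dv. \tag{3.1}$$
The same formula holds for $U\backslash G$ and $U\backslash P$. Denote right translations by $r$.

**Lemma 2.** *Let $W_1,\dots,W_4$ be Whittaker functions of tempered representations, and let $\alpha=\theta|\cdot|^{-1}$. Then*
$$\int_P\langle r(p)W_1,W_2\rangle\,\overline{\langle r(p)W_3,W_4\rangle}\,\alpha(p)\,dp=\int_{U\backslash P}W_1\overline{W_3}\,\alpha\,dp\ \int_{U\backslash P}\overline{W_2}W_4\,\frac{\alpha^{-1}}{|\det|}\,dp. \tag{3.2}$$

**Proof.** We first prove (3.2) for every quasi-character $\alpha$ and for locally constant $(U,\psi)$-equivariant functions $W_i$ on $P$ with compact support modulo $U$. We use induction on $n$; the case $n=1$ is trivial.

Mark by a prime the objects attached to $GL_{n-1}$. Write $p=\left(\begin{smallmatrix}a&z\\0&1\end{smallmatrix}\right)$, so that $dp=d^\times a\,dz$ and $U\backslash P=U'\backslash GL_{n-1}$. For $b\in GL_{n-1}$ we have $W_1(bp)=\psi(e'bz)W_1(ba)$. So (3.1) gives
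$$\langle r(p)W_1,W_2\rangle=\int_{F^{n-1}}\psi(vz)\,c_{12}(v,a)\,dv,$$
$$c_{12}(v,a)=\int_{U'\backslash P'}W_1(p'k_va)\,\overline{W_2(p'k_v)}\,\frac{dp'}{|\det p'k_v|}.$$
By the Parseval formula in $z$, the left hand side of (3.2) equals $\iint c_{12}\,\overline{c_{34}}\,\alpha(a)\,dv\,d^\times a$.

Put $a=k_v^{-1}p_1k_w$ with $p_1\in P'$, and use (3.1) again. With $W^v(p')=W(p'k_v)$ we have
$$c_{12}=|\det k_v|^{-1}\big\langle r(p_1)W_1^w,\ |\det|^{-1}W_2^v\big\rangle.$$
The integral over $p_1$ is given by the induction hypothesis for the quasi-character $\alpha|\cdot|^{-1}$. What remains is
$$\iint (W_1\overline{W_3})(p'k_w)\,\frac{\alpha(p'k_w)}{|\det p'k_w|}\,dp'\,dw\ \iint(\overline{W_2}W_4)(p'k_v)\,\frac{\alpha^{-1}(p'k_v)}{|\det p'k_v|^2}\,dp'\,dv.$$
By (3.1) this is the right hand side of (3.2). For $W_1=W_3$, $W_2=W_4$ and $\alpha>0$ all the rearranged integrands are nonnegative. The Cauchy–Schwarz inequality then justifies the rearrangements in general.

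Now let $W_i$ and $\alpha$ be as in the lemma. The convergence of (1.9) shows that each $W_i$ is square-integrable on $U\backslash P$ with the weights $1$, $|\det|^{g-1}$ and $|\det|^{-g}$. Truncate $W_i$ to increasing compact open sets. The matrix coefficients of the truncations converge pointwise. By the case already proved, they also converge in $L^2(P,|\det p|^{g-1}dp)$. So (3.2) holds in the limit. $\square$

**Proposition 1.** *For $W_1,W_2\in\pi$, $W_3,W_4\in\pi'$ and $\eta_1,\eta_2\in S(V)$,*
$$\begin{aligned}\int_G\langle\pi(a)W_1,W_2\rangle\,\overline{\langle\pi'(a)W_3,W_4\rangle}&\int_V\eta_1(va)\,\eta_2(v)\,dv\ \theta(a)\,d^\times a\\&=B^\theta(W_1,W_3,\eta_1)\,B^{\theta^*}(W_4,W_2,\eta_2).\end{aligned} \tag{3.3}$$

**Proof.** The integral converges absolutely by (A.2) and Proposition B1. For fixed $v$ put $a=k_v^{-1}pk_w$, so that $va=w$, and apply (3.1). By invariance of the scalar product, the integral over $p$ has the form (3.2) for the vectors
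$$\pi(k_w)W_1,\qquad\pi(k_v)W_2,\qquad\pi'(k_w)W_3,\qquad\pi'(k_v)W_4.$$
Together with the factors depending on $k_v$ and $k_w$ it equals
$$\int_{U\backslash P}(W_1\overline{W_3})(pk_w)\,\frac{\theta(pk_w)}{|\det pk_w|}\,dp\ \int_{U\backslash P}(W_4\overline{W_2})(pk_v)\,\frac{\theta^*(pk_v)}{|\det pk_v|}\,dp.$$
It remains to integrate against $\eta_1(w)\eta_2(v)$ and to use (3.1). $\square$

### 3.2 Local trace formula

Let $\Xi$ be the Harish-Chandra spherical function. Let $\mathcal C$ be the space of $u\in L^2(G)$ which are bi-invariant under some compact open subgroup $K$ and satisfy $\int|u|\,\Xi\,d^\times X<\infty$. By (A.2) the operators $\pi(u)$ are defined on $\pi^K$ and are bounded uniformly in $\pi\in\Pi$. Truncation shows that they form the $L^2$ Fourier transform of $u$. So (1.10) makes sense for $u\in\mathcal C$.

Put $\Phi^\vee(X,v)=\Phi(X^{-1},v)$. For $\Phi_1,\Phi_2\in\mathcal C\otimes S(V)$ define
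$$[\Phi_1,\Phi_2]_\theta=\int_G\theta(a)\int_{G\times V}(a\Phi_1)(X,v)\,\Phi_2(X,v)\,d^\times X\,dv\,d^\times a. \tag{3.4}$$

**Proposition 2.** *The integral (3.4) converges absolutely, and*
$$\int_{\mathcal P}O^\theta_{\Phi_1}\,O^{\theta^*}_{\Phi_2}\,d^\times f=[\Phi_1,\Phi_2]_\theta=\int_\Pi I^\theta_\pi(\Phi_1)\,I^{\theta^*}_\pi(\Phi_2^\vee)\,d\pi. \tag{3.5}$$

**Proof.** Let $\Phi_i=u_i\otimes\eta_i$, with $u_i$ bi-invariant under $K$. By the Plancherel formula,
$$\int_Gu_1(a^{-1}Xa)\,u_2(X)\,d^\times X=\int_\Pi\sum_{W,W'}\langle\pi(a)\pi(u_1)W,W'\rangle\,\overline{\langle\pi(a)W,\pi(u_2^\vee)W'\rangle}\,d\pi,$$
where $W$ and $W'$ run over an orthonormal basis of $\pi^K$. The integrand is at most $C\,\Xi(a)^2$, and it is supported on a set of finite Plancherel measure.

Apply this bound to $|u_1|$ and $|u_2|$. By Proposition B1 the integral (3.4) converges absolutely. The same bound allows us to integrate over $a$ before $\pi$, and then (3.3) gives the second equality.

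For the first equality integrate over $a$ first in (3.4). The result is $\theta^{-1}(\kappa(X,v))\,O^\theta_{\Phi_1}(f_X)$. Since $\theta^{-1}=\theta^*|\cdot|^{-1}$, it remains to use (2.3) for $\theta^*$. $\square$

### 3.3 Unitarity of the spectral transform

Assume (1.4). For $\Phi\in S(G\times V)$ put
$$\varphi_\Phi=O^{\theta^*}_\Phi,\qquad\tau_\Phi(\pi)=\hat\mu(\pi)^{-1}I^{\theta^*}_\pi(\Phi). \tag{3.6}$$
If $\Phi\in S(\Omega)$, then $\tau_\Phi=T\varphi_\Phi$ by (2.4) and (1.13). Note also that $\overline{I^\alpha_\pi(\Phi)}=I_\pi^{\bar\alpha}(\bar\Phi^\vee)$, directly from (1.10).

In regime I, apply (3.5) to $[\iota\Phi,\bar\Phi]_\theta$ and use Lemma 1. In regime II, where $\bar\theta=\theta^*$, apply (3.5) to $[\Phi,\bar\Phi]_{\theta^*}$. In both cases we obtain
$$\int_{\mathcal P}|\varphi_\Phi|^2\,|\mu|\,d^\times f=\int_\Pi|\tau_\Phi|^2\,|\hat\mu|\,d\pi.$$
The functions $\varphi_\Phi$ include the dense subspace $S(\mathcal P)$. Hence $T$ extends to an isometry of $\mathcal H$, and $T\varphi_\Phi=\tau_\Phi$ for all $\Phi\in S(G\times V)$.

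Suppose that $\zeta\in L^2(\Pi,|\hat\mu|d\pi)$ is orthogonal to the image of $T$. Fix $K$ and $\eta$. Let $\beta_\pi$ be the operator on $\pi^K$ defined by the form $B^{\theta^*}(\cdot,\cdot,\eta)$. For every $u\in S(G)$ that is bi-invariant under $K$,
$$\int_\Pi\overline{\zeta(\pi)}\ \frac{|\hat\mu(\pi)|}{\hat\mu(\pi)}\,\operatorname{tr}\big(\beta_\pi\,\pi(u)\big)\,d\pi=0.$$
On the set of $\pi$ with $\pi^K\ne0$, the operators $\beta_\pi$ are uniformly bounded by Proposition B3, and $\hat\mu^{\pm1}$ are bounded by Appendix A. So the field $\bar\zeta\beta_\pi$ is square-integrable. By the Plancherel theorem it vanishes almost everywhere.

For each $\pi$ there is a pair $(K,\eta)$ from a fixed countable family for which $\beta_\pi\ne0$. To see this, take $W$ whose restriction to $P$ is supported near $U$, and $\eta$ supported near $e$. Hence $\zeta=0$, and $T$ is unitary. $\square$

We record one consequence. For $\varphi\in\mathcal H$ and $\Phi_2\in S(\Omega)$,
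$$\int_{\mathcal P}\varphi\,O^\theta_{\Phi_2}\,d^\times f=\int_\Pi(T\varphi)(\pi)\,\hat\mu(\pi)\,I^\theta_\pi(\Phi_2^\vee)\,d\pi. \tag{3.7}$$
For $\varphi=\varphi_\Phi$ this is (3.5) with the coupling $\theta^*$, and both sides are continuous in $\varphi$.

## 4 Commutativity of Baxter operators

The Baxter operator comes from a Fourier multiplier on $\mathfrak g$, namely a quasi-character of the determinant. We compute the corresponding pairing first in coordinates, where it gives the kernel (1.6). We then compute it in spectral terms, where it gives the eigenvalue (1.15).

### 4.1 Kernel identity

Put $\nu=|\cdot|^{(n-1)/2}$. For $\Phi\in S(\mathfrak g\times V)$ let
$$\tilde\Phi(\xi,v)=\int_{\mathfrak g}\Phi(X,v)\,\psi(\operatorname{tr}X\xi)\,dX.$$
By Propositions 2 and B2, for $\Phi_1,\Phi_2\in S(\mathfrak g\times V)$ the following integral converges absolutely:
$$\begin{aligned}J&=\big[\rho\nu\tilde\Phi_1,\ (\theta/\rho)\nu\tilde\Phi_2\big]_{\theta^*}\\&=\int\tilde\Phi_1(a^{-1}\xi a,va)\,\tilde\Phi_2(\xi,v)\,\frac{\theta^*(a)}{\theta^*(\xi)}\,d\xi\,dv\,d^\times a.\end{aligned} \tag{4.1}$$

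**Proposition 3.** *We have the equality*
$$J=\iint\mu(f)\,O^{\theta^*}_{\Phi_1}(f)\ \theta^{-1}(R(f,h))\ O^\theta_{\Phi_2}(h)\,df\,dh, \tag{4.2}$$
*and the integral converges absolutely.*

**Proof.** Substitute $\xi=aM$ in (4.1). The factor $\theta^*(a)$ cancels, and the Jacobian turns $d^\times a$ into $da$:
$$J=\int\frac{dM\,dv}{\theta^*(M)}\int_{\mathfrak g}\tilde\Phi_1(Ma,va)\,\tilde\Phi_2(aM,v)\,da.$$
By (2.5) and Fourier inversion in $v$,
$$\tilde\Phi_1(Ma,va)=\int(\iota\Phi_1)({}^tX,w)\ \psi\big(\operatorname{tr}\,(XM-{}^tw\,v)\,a\big)\,dX\,dw.$$
For invertible $M$ the integral over $a$ is now the Fourier inversion formula for $\Phi_2$. It gives
$$J=\int\frac{dM\,dv}{\theta^*(M)\,|\det M|^{n}}\int(\iota\Phi_1)({}^tX,w)\,\Phi_2(Y,v)\,dX\,dw, \tag{4.3}$$
where $Y$ is determined by the equation
$$XM+MY={}^tw\,v. \tag{4.4}$$

Fix generic $X,w,v$. The linear map $M\mapsto XM+MY$ has determinant $R=R(f_X,f_Y)$. So (4.4) also determines $M$ from $Y$, and $M\leftrightarrow Y$ is a birational correspondence. Differentiating (4.4), we get
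$$|\det M|^{-n}\,dM=|R|^{-1}\,dY.$$
Moreover,
$$\det M=\frac{\kappa({}^tX,w)\,\kappa(Y,v)}{R(f_X,f_Y)}. \tag{4.5}$$
By equivariance it suffices to check (4.5) for diagonal $X$ and $Y$ over $\bar F$. There $M_{ij}=w_iv_j/(x_i+y_j)$, and (4.5) is the Cauchy determinant. Therefore
$$J=\int(\iota\Phi_1)({}^tX,w)\,\frac{\theta(\kappa({}^tX,w))}{|\kappa({}^tX,w)|}\ \theta^{-1}(R)\ \Phi_2(Y,v)\,\frac{\theta(\kappa(Y,v))}{|\kappa(Y,v)|}\,dX\,dw\,dY\,dv.$$
Two applications of (2.3), followed by Lemma 1, give (4.2).

It remains to justify the change in the order of integration after (4.3). Suppose first that $\theta=|\cdot|^g$ and that $\iota\Phi_1$ and $\Phi_2$ are characteristic functions of lattices. Then the integrand of (4.3) is nonnegative and $J$ is finite, so the integral converges absolutely. The general integrand is dominated by a multiple of one of these. $\square$

### 4.2 Eigenvalues

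Assume (1.4), and let $\varphi_1,\varphi_2\in S(\mathcal P)$. Choose $\Phi'_1,\Phi'_2\in S(\Omega)$ with $\varphi_1=O^{\theta^*}_{\Phi'_1}$ and $\varphi_2=O^{\theta}_{\Phi'_2}$. Define $\Phi_1,\Phi_2\in S(\Omega)$ by
$$\Phi_1'=\rho^*\nu\,\Phi_1,\qquad\Phi'_2=(\theta/\rho)^*\nu\,\Phi_2.$$
For any quasi-character $\alpha$ we have $(\alpha^*\nu)^{-1}|\cdot|^n=\alpha\nu$. So (4.2) becomes
$$J=\int_{\mathcal P}(Q(\rho)\varphi_1)(h)\,\varphi_2(h)\,d^\times h. \tag{4.6}$$

On the other hand, the pairing (3.4) does not change when $X$ is inverted in both arguments. Proposition 2 and the functional equation (A.3), applied to $\pi^\vee$ and to $\pi$, give
$$\begin{aligned}J&=\int_\Pi I^{\theta^*}_\pi\big((\rho\nu\tilde\Phi_1)^\vee\big)\,I^\theta_\pi\big((\theta/\rho)\nu\tilde\Phi_2\big)\,d\pi\\&=\int_\Pi\Lambda_\rho(\pi)\,I^{\theta^*}_\pi(\Phi'_1)\,I^\theta_\pi(\Phi_2'^{\,\vee})\,d\pi.\end{aligned} \tag{4.7}$$
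Here $I^{\theta^*}_\pi(\Phi_1')=\hat\mu\,T\varphi_1$ by (3.6). The function $\Lambda_\rho$ is bounded on $\Pi$ by Appendix A, since $g/2<1/2$. Compare (4.6) and (4.7) with formula (3.7) for $\varphi=T^{-1}\Lambda_\rho T\varphi_1$. As $\varphi_2$ is arbitrary, we conclude that
$$Q(\rho)\varphi_1=T^{-1}\Lambda_\rho T\varphi_1,\qquad\varphi_1\in S(\mathcal P). \tag{4.8}$$

### 4.3 Boundedness and analytic continuation

Let $\theta=|\cdot|^g$ and $\rho=|\cdot|^{g/2}$. Then the kernel (1.6) and the function $\mu$ are positive. By (4.8) the operator (1.5) is bounded on $S(\mathcal P)$. Approximate a nonnegative function in $\mathcal H$ by nonnegative functions in $S(\mathcal P)$, in norm and almost everywhere. Fatou's lemma shows that (1.5) converges almost everywhere and defines a bounded operator on $\mathcal H$.

For general $\theta$ and $\rho$, the modulus of (1.6) is the positive kernel just considered. The function $|\mu|$ differs from the measure function of $|\cdot|^g$ by a factor bounded above and below, because $F$ has finitely many extensions of degree at most $n$. This proves the convergence and boundedness in Theorem 1.

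In the regimes (1.4), formula (4.8) now extends to all of $\mathcal H$ by continuity. This completes the proof of Theorem 3, and it proves (1.7) in these regimes.

In general write
$$\theta=\theta_0|\cdot|^s,\qquad\rho=\rho_0|\cdot|^{s/2},\qquad\rho'=\rho_0'|\cdot|^{s/2},$$
with $\theta_0,\rho_0,\rho'_0$ unitary. For $\varphi_1,\varphi_2\in S(\mathcal P)$ consider $\int(Q(\rho)Q(\rho')\varphi_1)\,\varphi_2\,d^\times f$. This triple integral converges absolutely for $0<\operatorname{Re}s<1$.

Split its domain according to the isomorphism classes of the algebras $E_f$. On each of the finitely many pieces the integrand has the form $c(s)A_1A_2^s$. Here $c$ is holomorphic and nonzero, and the functions $A_1$ and $A_2>0$ do not depend on $s$. Hence the integral is holomorphic in the strip. It is symmetric in $\rho_0$ and $\rho'_0$ on the line $\operatorname{Re}s=1/2$, which is regime II. So it is symmetric in the whole strip, and Theorem 1 follows. $\square$

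## 5 Diagonalization of dual Baxter operators

### 5.1 Two expansions in Whittaker functions

Let $L^2(U\backslash G,\psi)$ be the space of square-integrable $(U,\psi)$-equivariant functions on $G$. Write $(H,H')=\int_{U\backslash G}H\overline{H'}\,d^\times b$ whenever this integral converges. We need two expansions in this space: one with $\pi$ fixed, and one over all of $\Pi$.

**Lemma 3.** *For each $\pi\in\Pi$ the map*
$$W\otimes\eta\mapsto W(b)\,\eta(eb)\,|\det b|^{1/2}$$
*extends to a unitary isomorphism from the Hilbert tensor product of $\pi$ and $L^2(V)$ onto $L^2(U\backslash G,\psi)$. The image of $\pi\otimes S(V)$ contains all locally constant functions with compact support modulo $U$.*

**Proof.** The map is isometric by (3.1) and the invariance of the scalar product. Let $H$ be locally constant with compact support modulo $U$, and let $v\ne0$. There is $W\in\pi$ such that $H=W|\det|^{1/2}$ on $Pk_v$, see Appendix A. Both sides are right invariant under an open subgroup, so the equality holds for all $b$ with $eb$ near $v$. A finite partition of a compact subset of $V\setminus\{0\}$ proves the second statement. It also shows that the image is dense. $\square$

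**Lemma 4.** *Let $H_i(b)=W_i(b)\,\eta_i(eb)\,\alpha_i(b)$, where $W_i\in\pi$, $\eta_i\in S(V)$ and $0<\operatorname{Re}\alpha_i<1$. Let $u\in S(G)$ be bi-invariant under $K$. Then*
$$\int_Gu(X)\,(r(X)H_1,H_2)\,d^\times X=\int_\Pi\sum_{W'}(H_1,W')\,\overline{(H_2,\pi'(u)W')}\,d\pi', \tag{5.1}$$
*where $W'$ runs over an orthonormal basis of $\pi'^K$.*

**Proof.** First let $\alpha_1=\alpha_2=|\cdot|^{1/2}$. By (3.1),
$$c(X):=(r(X)H_1,H_2)=\langle\pi(X)W_1,W_2\rangle\,|\det X|^{1/2}\int_V\eta_1(vX)\,\overline{\eta_2(v)}\,dv.$$
We have $|c|\le C\,\Xi$, and $|c|\,\Xi$ is integrable by Proposition B1. So $c\in\mathcal C$, and the left hand side of (5.1) equals $\int\operatorname{tr}\pi'(c^\vee)\pi'(u)\,d\pi'$. Proposition 1 with $\theta=|\cdot|^{1/2}$ gives
$$\langle\pi'(c^\vee)W_4,W_3\rangle=(H_1,W_3)\,\overline{(H_2,W_4)},$$
which proves (5.1) in this case.

By Lemma 3, formula (5.1) then holds for all locally constant $H_1,H_2$ with compact support modulo $U$. The functions in the statement are square-integrable, since (1.9) converges. Truncate them to increasing compact open sets. The left hand side converges by $L^2$ continuity. The right hand side converges by dominated convergence and Proposition B3. $\square$

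### 5.2 Proof of Theorem 4

Let $x=1$ first. Write $\mu\varphi=O^\theta_\Phi$ with $\Phi\in S(\Omega)$ supported over $\mathcal P_1$. Then $T\varphi=I^\theta_\pi(\Phi)$ by (2.4). This function is bounded and is supported on representations with vectors fixed by some $K$. By the bounds of Appendix A, the integral (1.16) converges absolutely.

The function $\Phi$ is a finite sum of terms $u\otimes\hat\eta$, where $u\in S(G')$ and $1+X$ is invertible on the support of $u$. We treat one such term. Put
$$\Phi'(X,v)=u(X)\,\rho(X)\,\hat\eta(v+vX)\in S(G'\times V).$$
The substitution $a\mapsto(1+C_f)^{-1}a$ in (2.2) gives $O^\theta_{\Phi'}=m_1\,O^\theta_{u\otimes\hat\eta}$. In view of (2.4), we have to prove that
$$I^\theta_\pi(\Phi')=\int_\Pi\Gamma(\pi,\pi';\rho)\,\Gamma(\pi',\pi;\theta/\rho)\,\hat\mu(\pi')\,I^\theta_{\pi'}(u\otimes\hat\eta)\,d\pi'. \tag{5.2}$$

Let $L\subset V$ be a lattice containing the support of $\eta$. Let $\varepsilon_j$ be the characters of $L$, normalized in $L^2(L)$ and extended by zero. The Parseval formula on $L$ gives
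$$\hat\eta(v+v')=\sum_j\hat\varepsilon_j(v')\ \widehat{\bar\varepsilon_j\eta}\,(v).$$
The functions $\hat\varepsilon_j$ are supported on distinct cosets of the dual lattice. Putting $v'=vX$, we decompose $\Phi'$ into terms of which only finitely many are nonzero.

Choose an orthonormal basis $\{W\}$ of $\pi$ adapted to the filtration by the subspaces $\pi^K$, where $K$ runs over the principal congruence subgroups. By (1.9) and (1.10), $I^\theta_\pi(\Phi')$ is the sum over $j$ and $W$ of the left hand sides of (5.1) with
$$H_1(b)=W(b)\,\hat\varepsilon_j(eb)\,\rho(b),\qquad\overline{H_2(b)}=\overline{W(b)}\ \widehat{\bar\varepsilon_j\eta}\,(eb)\,(\theta/\rho)(b).$$
Write $W''=\pi'(u)W'$. Lemma 4 gives
$$I^\theta_\pi(\Phi')=\sum_{j,W}\int_\Pi\sum_{W'}B^\rho(W,W',\hat\varepsilon_j)\,B^{\theta/\rho}\big(W'',W,\widehat{\bar\varepsilon_j\eta}\big)\,d\pi'. \tag{5.3}$$
By the functional equation (A.4), each summand equals $\Gamma(\pi,\pi';\rho)\,\Gamma(\pi',\pi;\theta/\rho)$ multiplied by
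$$B^{\rho^*}(W'^\sharp,W^\sharp,\varepsilon_j)\,B^{(\theta/\rho)^*}(W^\sharp,W''^\sharp,\bar\varepsilon_j\eta)=(H_3,E_{W,j})\,(E_{W,j},H_4).$$
Here, with $1_L$ the characteristic function of $L$,
$$E_{W,j}=W^\sharp\,\overline{\varepsilon_j(e\,\cdot)}\,|\det|^{1/2},$$
$$H_3=W'^\sharp\,1_L(e\,\cdot)\,\rho^{-1}|\det|^{1/2},\qquad\overline{H_4}=\overline{W''^\sharp}\,\eta(e\,\cdot)\,(\rho/\theta)\,|\det|^{1/2}.$$

By Lemma 3 the functions $E_{W,j}$ form an orthonormal basis of the subspace of $L^2(U\backslash G,\psi)$ supported on $\{eb\in L\}$. The squared norms of $H_3$ and $H_4$ are integrals (1.9) with $\alpha=|\cdot|^{1-g}$. By Proposition B3 they are bounded uniformly in $\pi'$. So the Cauchy–Schwarz inequality allows us to sum over $j$ and $W$ under the integral in (5.3). The sum is
$$(H_3,H_4)=B^{\theta^*}(W'^\sharp,W''^\sharp,\eta)=\hat\mu(\pi')\,B^\theta(W'',W',\hat\eta),$$
where we have used (A.4) once more. Summation over $W'$ gives (5.2).

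For general $x$, replace $X$ by $X/x$ in the last two factors of $\Phi'$. Its orbital integral then becomes $m_x\,O^\theta_{u\otimes\hat\eta}$. Apply (5.2) to the function $u(xX)$, and use $\pi(x\cdot1)=\omega_\pi(x)$. This produces the factor $\omega_\pi(x)/\omega_{\pi'}(x)$ and proves (1.19).

Finally, $m_x$ is locally bounded on $\mathcal P_x$, and the complement of $\mathcal P_x$ has measure zero. So $S(\mathcal P_x)$ is a core for multiplication by $m_x$. The last statements of Theorem 4 now follow from Theorem 3. $\square$

## Appendix A. Gamma factors and tempered representations

**Gamma function of a field** [17]. Let $E/F$ be a finite extension with norm $N$. Equip it with the character $\psi\circ\operatorname{tr}$ and the self-dual measure, and put $d^\times y=dy/|Ny|$. For $0<\operatorname{Re}\alpha<1$ the number $\Gamma_E(\alpha)$ is defined by
$$\int_E\hat\eta(y)\,\alpha(Ny)\,d^\times y=\Gamma_E(\alpha)\int_E\eta(y)\,\alpha^*(Ny)\,d^\times y,\qquad\eta\in S(E). \tag{A.1}$$
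It is holomorphic and nonzero in this strip, and it has modulus one for $\operatorname{Re}\alpha=1/2$. For real $s$, the value $\Gamma_E(|\cdot|^s)$ is a positive multiple of $(1-q_E^{s-1})/(1-q_E^{-s})$, where $q_E$ is the order of the residue field of $E$.

For $\operatorname{Re}\alpha>0$, a linear functional on $S(E)$ that transforms under $E^\times$ in the same way as $\int\eta(y)\,\alpha(Ny)\,d^\times y$ is a multiple of this integral.

**Whittaker models** [19, 20, 21]. Every $\pi\in\Pi$ has a Whittaker model for the character $\psi(\sum_i u_{i,i+1})$ of $U$. Restriction to $P$ is injective on this model. Its image contains all locally constant equivariant functions with compact support modulo $U$. The $L^2$ scalar product on $U\backslash P$ converges and is $G$-invariant. Whittaker functions can be chosen continuously in families, so all the functions of $\pi$ in this paper are measurable.

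Let $w_0$ be the antidiagonal permutation matrix. The formula
$$W^\sharp(b)=\overline{W(w_0\,{}^tb^{-1})}$$
defines an antilinear involution of $\pi$ with $(\pi(a)W)^\sharp=\pi({}^ta^{-1})W^\sharp$. By Schur's lemma it multiplies norms by a constant. Being an involution, it is anti-unitary.

**Plancherel theorem** [22, 23]. The map $u\mapsto\pi(u)$ extends to a unitary isomorphism of $L^2(G)$ onto the space of square-integrable fields of Hilbert–Schmidt operators on $(\Pi,d\pi)$. Fix a compact open subgroup $K$. The set $\Pi_K=\{\pi\in\Pi:\pi^K\ne0\}$ has finite measure, and $\dim\pi^K$ is bounded on it. For $W,W'\in\pi^K$,
$$|\langle\pi(a)W,W'\rangle|\le C_K\,\Xi(a)\,\|W\|\,\|W'\|, \tag{A.2}$$
with $C_K$ independent of $\pi$.

**Submersion principle** [24]. For an irreducible admissible $\pi$ and a compact open subgroup $K$, the operator $\int_K\pi(kXk^{-1})\,d^\times k$ has finite rank for $X\in G'$. It depends on $X$ in a locally constant way.

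**Gamma factors of representations** [18, 19]. Let $\pi,\pi'\in\Pi$ and $0<\operatorname{Re}\alpha<1$. For $u\in S(\mathfrak g)$ and $\eta\in S(V)$ we have the functional equations
$$\pi(\alpha\nu\tilde u)=\Gamma(\pi\otimes\alpha)\ \pi\big((\alpha^*\nu u)^\vee\big), \tag{A.3}$$
$$B^\alpha(W,W',\hat\eta)=\Gamma(\pi,\pi';\alpha)\ B^{\alpha^*}(W'^\sharp,W^\sharp,\eta), \tag{A.4}$$
in which all integrals converge absolutely. We take them as the definition of the two factors. In the usual notation,
$$\Gamma(\pi\otimes\alpha)=\gamma(1,\pi^\vee\otimes\alpha^{-1},\psi),\qquad\Gamma(\pi,\pi';\alpha)=\pm\gamma(1,\pi^\vee\times\pi'\otimes\alpha^{-1},\psi).$$

For tempered data $\sigma$ one has $\gamma(s,\sigma)=\varepsilon(s,\sigma)L(1-s,\sigma^\vee)/L(s,\sigma)$. Here $|\varepsilon(s,\sigma)|=q^{a(1/2-\operatorname{Re}s)}$ with conductor $a\ge0$. The function $L(s,\sigma)^{-1}$ is a product of at most $n^2$ factors $1-cq^{-s}$ with $|c|\le1$. The conductors are bounded when $\pi,\pi'\in\Pi_K$. For fixed $\alpha$ this implies:

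1. $\Gamma(\pi\otimes\alpha)$ is bounded on $\Pi$ if $\operatorname{Re}\alpha\le1/2$.
2. $\Gamma(\pi,\pi';\alpha)^{\pm1}$ are bounded on $\Pi_K\times\Pi_K$.
3. $|\Gamma(\pi,\pi';\alpha)|=1$ if $\operatorname{Re}\alpha=1/2$.

Taking $W=W'$ and $\eta=1_{\mathcal O^n}$ in (A.4), we also see that $\Gamma(\pi,\pi;|\cdot|^g)>0$.

## Appendix B. Bounds for integrals

Let $K_0=GL_n(\mathcal O)$, and let $\varpi$ be a uniformizer.

**Proposition B1.** *For $0<g<1$ and $\eta_1,\eta_2\in S(V)$,*
$$\int_G\Xi(a)^2\,|\det a|^g\int_V|\eta_1(va)\,\eta_2(v)|\,dv\,d^\times a<\infty.$$

**Proof.** After scaling we may take $\eta_1=\eta_2=1_{\mathcal O^n}$. For $a=\operatorname{diag}(\varpi^{m_i})$, Harish-Chandra's estimate [22] gives
$$\Xi(a)^2\operatorname{vol}(K_0aK_0)\le C\Big(1+\sum_i|m_i|\Big)^d$$
for some $d$. The inner integral equals $\prod_i\min(1,q^{m_i})$. By the Cartan decomposition the whole integral is at most
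$$C\sum_{m\in\mathbb Z^n}\Big(1+\sum_i|m_i|\Big)^d\ \prod_i\min\big(q^{-gm_i},\,q^{(1-g)m_i}\big)<\infty.\qquad\square$$

**Proposition B2.** *If $u\in S(\mathfrak g)$ and $s=\operatorname{Re}\alpha>0$, then $\alpha\nu u\in\mathcal C$.*

**Proof.** Bi-invariance under a small subgroup is clear. The squared $L^2$ norm is $\int|u|^2\,|\det X|^{2s-1}dX$, which is finite. For the integrability against $\Xi$ we may assume, after scaling, that $u=1_{\mathrm{Mat}_n(\mathcal O)}$. The integral is then the unramified Godement–Jacquet integral [18], a series with positive terms and sum $\operatorname{vol}(K_0)(1-q^{-s})^{-n}$. $\square$

**Proposition B3.** *Fix a compact open subgroup $K$, a function $\eta\in S(V)$ and a number $0<s<1$. The integral*
$$\int_{U\backslash G}|W(b)\,W'(b)\,\eta(eb)|\,|\det b|^s\,d^\times b$$
*is bounded uniformly in $\pi,\pi'\in\Pi$ and in unit vectors $W\in\pi^K$, $W'\in\pi'^K$.*

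**Proof.** By the Cauchy–Schwarz inequality we may take $W=W'$ and $\eta=1_L$ for a lattice $L$. We may also assume that $K$ is normal in $K_0$. Denote the integral by $b(s)$. Formulas (3.3) and (A.2), together with Proposition B1, give
$$b(s)\,b(1-s)\le C.$$

Write an element of $G$ in the Iwasawa decomposition, with diagonal part $\operatorname{diag}(t_i)$. On the support of the integrand we have $|t_i|\le c\,|t_{i+1}|$ and $|t_n|\le c$, where $c$ depends only on $K$ and $L$. So $|\det|\le C'$ on this support. By (3.1),
$$b(1-s)\ge C'^{-s}\,b(1)=C'^{-s}\operatorname{vol}(L).$$
The two inequalities give a uniform bound for $b(s)$. $\square$
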